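# Supergravity Solutions for D4-branes Ending on Separated D6-branes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a family of 1/4-BPS supergravity solutions, elementary in three coordinates, for D4-branes ending on D6-branes that do not coincide. In one branch, a stack of $N$ D6-branes splits across a spherical shell into $N-M$ flat branes and $M$ branes that carry all the semi-infinite D4-branes. In the other, the D4-branes have finite length and wrap a curved cycle in M-theory. We determine all singular loci, their charges and the exact shapes of the D6-branes. The solutions hold in the near horizon region of the D4-branes and contain the throat of Hashimoto's solution as a special case.

## 1 Introduction

A D4-brane ending on a D6-brane pulls it into a spike [1]. To describe this junction in supergravity without smearing either brane, one must solve a nonlinear partial differential equation. Few solutions are known in closed form.

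Building on [2], Hashimoto [3] obtained one by dividing the flat M5-brane solution by $Z_N$. This works because the core of $N$ D6-branes lifts to the flat orbifold $C^2/Z_N$. The method requires coincident D6-branes and flat M5-branes.

The equation for M5-branes on a general holomorphic curve was found by Fayyazuddin and Smith [4] and studied perturbatively by Lunin [5]. To our knowledge, its other explicit solutions with localized D4–D6 junctions are of two kinds.

- The Gaiotto–Maldacena backgrounds [6] are scale invariant, which leads to a linear equation in two variables. They were recently identified as scaling limits of D4–D6–NS5 spikes [7].
- Flows of gauged supergravity in one variable can be uplifted. They either have a homogeneous M5-brane surface [8] or deform one fixed Gaiotto–Maldacena geometry [9].

In this paper we solve the nonlinear equation in closed form without flatness, scale invariance or homogeneity. For any integers $1\le M<N$ we find a solution that interpolates between two different junctions: $n$ D4-branes ending on $N$ D6-branes, and the same D4-branes ending on only $M$ of them. A further parameter makes the D4-branes finite and places two D6 stacks at a finite asymptotic distance.

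There is a price. The solution of [3] keeps the constant in the M5-brane harmonic function, whereas ours describe only the M5-brane throat.

Section 2 derives the solutions. Section 3 identifies their sources and limits. Section 4 contains some concluding remarks.

## 2 D4-branes ending on separated D6-branes

We first recall the result of [4], with Kähler potential and four-form equal to twice theirs. Let $K(z,\bar z,y)$ be a Kähler potential in two complex coordinates, depending on $y\in R^3$, and let $\omega=\frac i2\partial\bar\partial K$. The fields

$$
\begin{aligned}
ds_{11}^2&=H^{-1/3}\left(dx_{1,3}^2+K_{m\bar n}dz^md\bar z^n\right)+H^{2/3}dy^2,\qquad H=\det K_{m\bar n},\\
F&=*_yd_y\omega+i(\bar\partial-\partial)H\wedge{\rm vol}_y
\end{aligned}\tag{2.1}
$$

solve eleven-dimensional supergravity and preserve eight supercharges wherever

$$\nabla_y^2K+4H=0.\tag{2.2}$$

For $n$ flat M5-branes, $H=1+c/R^3$, where $R$ is the transverse distance and

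$$c=\pi n l_p^3 .$$

### 2.1 Reduction to a real Monge–Ampère equation

Take the complex coordinates to be

$$z=e^{-s_1/2+i\phi},\qquad \zeta=s_2/2+i\chi .$$

Both angles have period $2\pi$, and the M-theory circle is $x_{11}=R_{11}\chi$. Write $(\phi_1,\phi_2)=(-\phi,\chi)$.

Suppose $K$ depends only on $s_1$, $s_2$ and $r=|y|$. Define the moment maps $X_a=\partial K/\partial s_a$ and the Hessian $K_{ab}=\partial X_a/\partial s_b$. Then

$$
K_{m\bar n}dz^md\bar z^n=K_{ab}\left(\tfrac14ds_ads_b+d\phi_ad\phi_b\right),\qquad
\omega=\tfrac12dX_a\wedge d\phi_a,\qquad H=e^{s_1}\det K_{ab}.
$$

With $u=rK$, equation (2.2) becomes $u_{rr}=-4rH$.

Following the usual practice in toric geometry [10], we make a Legendre transform,

$$m_a=rX_a,\qquad G(m_1,m_2,r)=m_as_a-u .$$

It gives $\partial G/\partial m_a=s_a$ and $\partial G/\partial r=-u_r$. The Hessian of $G$ in all three variables is therefore the quadratic form

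$$D^2G=rK_{ab}\,ds_ads_b-u_{rr}\,dr^2 .$$

In the coordinates $(m_1,m_2,r)$ its determinant is $-u_{rr}/(r^2\det K_{ab})$. Thus (2.2) is equivalent to

$$\det D^2G=\frac4r\,e^{\partial G/\partial m_1}.\tag{2.3}$$

Conversely, any solution of (2.3) with positive Hessian gives a background (2.1). It takes the form

$$
\begin{aligned}
ds_{11}^2&=H^{-1/3}\left[dx_{1,3}^2+\frac{D^2G}{4r}+K_{ab}\,d\phi_ad\phi_b+Hr^2d\Omega_2^2\right],\\
F&=\tfrac12\,d\left(r^2\partial_rX_a\right)\wedge d\phi_a\wedge{\rm vol}(S^2).
\end{aligned}\tag{2.4}
$$

Here $\partial_r$ is taken at fixed $s_a$. The $dr$ component of $F$ agrees with (2.1) because (2.2) implies $\partial_r(r^2\partial_rX_a)=-4r^2\,\partial H/\partial s_a$.

### 2.2 Separation of variables

We look for a solution of the form

$$G=r\,g(X_1,X_2)+A(m_1).\tag{2.5}$$

Its Hessian is $D^2G=r\,g_{ab}dX_adX_b+A''dm_1^2$. The Jacobian of $(m_1,m_2,r)$ with respect to $(X_1,X_2,m_1)$ has magnitude $r^2/X_1$. Hence

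$$\det D^2G=\frac{A''X_1^2}{r^2}\det g_{ab}.\tag{2.6}$$

Choose integers $1\le M\le N$, a length $\ell>0$ and a number $0<\kappa\le1/M$. For $\rho\ge0$ and $0\le\theta\le\pi$, define

$$\xi=1+\kappa N\cosh\rho,\qquad \eta=1+\kappa M\cos\theta,\qquad R=\ell\,\xi\eta,$$

$$X_1=\frac{2c}{R},\qquad X_2=-\kappa X_1\cosh\rho\cos\theta.\tag{2.7}$$

The symmetric functions of $1/\xi$ and $1/\eta$ are affine in $X_1,X_2$. These are therefore orthotoric coordinates in the sense of Apostolov, Calderbank and Gauduchon [11], whose method of separation we borrow.

We specify $g$ through its gradient $\sigma_a=\partial g/\partial X_a$:

$$\sigma_1=-\log(\sinh^2\!\rho\,\sin^2\!\theta),\qquad 
\sigma_2=2M\log\tanh\frac\rho2+2N\log\tan\frac\theta2.\tag{2.8}$$

We must check that this is a gradient. Differentiation gives

$$
\begin{aligned}
dX_1&=-\kappa X_1\left(\frac{N\sinh\rho}{\xi}d\rho-\frac{M\sin\theta}{\eta}d\theta\right),&
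d\sigma_1&=-2\coth\rho\,d\rho-2\cot\theta\,d\theta,\\
dX_2&=-\kappa X_1\left(\frac{\cos\theta\sinh\rho}{\xi}d\rho-\frac{\cosh\rho\sin\theta}{\eta}d\theta\right),&
d\sigma_2&=\frac{2M\,d\rho}{\sinh\rho}+\frac{2N\,d\theta}{\sin\theta}.
\end{aligned}\tag{2.9}
$$

In the tensor $d\sigma_a\otimes dX_a$, the $d\rho\otimes d\theta$ terms cancel, and so do the $d\theta\otimes d\rho$ terms. The tensor is symmetric, so $g$ exists. Using $\xi-\eta=\kappa(N\cosh\rho-M\cos\theta)$, its Hessian is

$$g_{ab}dX_adX_b=2X_1(\xi-\eta)\left(\frac{d\rho^2}{\xi}+\frac{d\theta^2}{\eta}\right).\tag{2.10}$$

This is positive in the interior of the coordinate range. From (2.9) we also have

$$d\sigma_1\wedge d\sigma_2=-\frac{4(\xi-\eta)}{\kappa\sinh\rho\sin\theta}\,d\rho\wedge d\theta,\qquad
dX_1\wedge dX_2=-\frac{\kappa X_1^2(\xi-\eta)\sinh\rho\sin\theta}{\xi\eta}\,d\rho\wedge d\theta .$$

Their ratio is

$$\det g_{ab}=\frac{8c\,e^{\sigma_1}}{\kappa^2\ell X_1^3}.\tag{2.11}$$

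For the remaining function, put $m_1=2c\cos\alpha$ with $0\le\alpha\le\pi/2$, so that $r=R\cos\alpha$. We choose

$$A'=-\log(\kappa^2\ell c\,\sin^2\!\alpha),\qquad A''=\frac{\cos\alpha}{c\sin^2\!\alpha}.\tag{2.12}$$

Substituting (2.11) and (2.12) into (2.6), and using $rX_1=2c\cos\alpha$, we obtain

$$\det D^2G=\frac{4e^{\sigma_1}}{r\,\kappa^2\ell c\sin^2\!\alpha}=\frac4r\,e^{\sigma_1+A'} .$$

Since $\partial G/\partial m_1=\sigma_1+A'$, this is exactly (2.3).

### 2.3 Supergravity solution

To write the fields, introduce the four-dimensional metric

$$
h=(\xi-\eta)\left(\frac{d\rho^2}{\xi}+\frac{d\theta^2}{\eta}\right)
+\frac{\kappa^2}{\xi-\eta}\left[\frac{\sinh^2\!\rho}{\xi}(N d\phi-\cos\theta\,d\chi)^2+\frac{\sin^2\!\theta}{\eta}(M d\phi-\cosh\rho\,d\chi)^2\right].\tag{2.13}
$$

By (2.9) and (2.10), its angular part is $(R/c)\,g^{ab}d\phi_ad\phi_b$. Define $W$ and $Z$ by

$$\nu=h(\partial_\phi,\cdot)=W\,d\phi-Z\,d\chi ,$$

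and set

$$\Delta=\sin^2\!\alpha+W\cos^2\!\alpha .$$

Explicitly,

$$W=\frac{\kappa^2}{\xi-\eta}\left(\frac{N^2\sinh^2\!\rho}{\xi}+\frac{M^2\sin^2\!\theta}{\eta}\right)
=1+\frac1{\xi-\eta}\left(\frac{1-\kappa^2N^2}{\xi}-\frac{1-\kappa^2M^2}{\eta}\right).\tag{2.14}$$

The matrix $K_{ab}$ is the inverse of $g_{ab}+rA''\delta_a^1\delta_b^1$. We have $rA''=(R/c)\cot^2\!\alpha$, and therefore $1+rA''g^{11}=\Delta/\sin^2\!\alpha$. Inverting this rank one perturbation gives

$$K_{ab}d\phi_ad\phi_b=g^{ab}d\phi_ad\phi_b-\frac cR\frac{\cos^2\!\alpha}{\Delta}\nu^2,\qquad H=\frac{c}{R^3\Delta}.$$

Differentiating $s_a=\sigma_a+A'\delta_a^1$ at fixed $s_a$ gives $\partial_rX_a=-A''X_1K_{a1}$. It follows that

$$\tfrac12r^2\,\partial_rX_a\,d\phi_a=\frac{c\cos^3\!\alpha}{\Delta}\,\nu .$$

Inserting these expressions into (2.4), we arrive at our main result:

$$
\boxed{
\begin{aligned}
ds_{11}^2&=c^{2/3}\Delta^{1/3}\left[\frac Rc\,dx_{1,3}^2+h+d\alpha^2+\frac{\cos^2\!\alpha}{\Delta}\left(d\Omega_2^2-\nu^2\right)\right],\\
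F&=c\;d\left(\frac{\cos^3\!\alpha}{\Delta}\,\nu\right)\wedge{\rm vol}(S^2).
\end{aligned}}\tag{2.15}
$$

The flux of $F$ through the four-sphere spanned by $\alpha$, $\phi$ and $S^2$ has magnitude $8\pi^2c=(2\pi l_p)^3n$. It counts $n$ M5-branes.

Reduction along $x_{11}$ gives the type IIA background. With $\Lambda=h_{\chi\chi}-Z^2\cos^2\!\alpha/\Delta$, it reads

$$
\begin{aligned}
ds_{10}^2&=\frac{c\sqrt{\Delta\Lambda}}{R_{11}}\bigg[\frac Rc\,dx_{1,3}^2+(\xi-\eta)\left(\frac{d\rho^2}{\xi}+\frac{d\theta^2}{\eta}\right)+d\alpha^2\\
&\qquad\qquad+\frac{\cos^2\!\alpha}{\Delta}d\Omega_2^2+\frac{\kappa^2\sinh^2\!\rho\,\sin^2\!\theta\,\sin^2\!\alpha}{\xi\eta\,\Delta\Lambda}d\phi^2\bigg],\\
\frac{e^\Phi}{g_s}&=\frac{c^{1/2}\Delta^{1/4}\Lambda^{3/4}}{R_{11}^{3/2}},\qquad
A^{(1)}=-\frac{R_{11}Z\sin^2\!\alpha}{\Delta\Lambda}\,d\phi,\\
A^{(3)}&=\frac{cW\cos^3\!\alpha}{\Delta}\,d\phi\wedge{\rm vol}(S^2),\qquad
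B=-\frac{cZ\cos^3\!\alpha}{R_{11}\Delta}\,{\rm vol}(S^2).
\end{aligned}\tag{2.16}
$$

As a check, set $M=N$ and $\kappa=1/N$. Then $W=1$ and $Z=1/N$. In the variables

$$w=\sqrt{c/\ell}\,\tanh\frac\rho2\,\tan\frac\theta2\;e^{i\chi/N},\qquad v=R\sin\alpha\;e^{i(\phi-\chi/N)},$$

one finds $h=dR^2/R^2+(R/c)|dw|^2+\nu^2$. The metric (2.15) becomes

$$f^{-1/3}\left(dx_{1,3}^2+|dw|^2\right)+f^{2/3}\left(dy^2+|dv|^2\right),\qquad f=\frac{c}{(r^2+|v|^2)^{3/2}},$$

and $\chi\sim\chi+2\pi$ is the $Z_N$ identification. This is the throat of the solution in [3].

For $M=N$ and $\kappa<1/N$, the function $W=1-\ell(1-\kappa^2N^2)/R$ depends on $R$ alone. This case is one of the homogeneous flows of [8], for a spherical surface. From now on we take $M<N$.

## 3 Geometry of the branes

### 3.1 Regularity

Since $\xi-\eta\ge\kappa(N-M)>0$, only the edges of the coordinate range need attention. For $\kappa=1/M$ we exclude $\theta=\pi$, where $\eta=0$. That end is treated in section 3.3.

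We begin with $h$. Let $\epsilon=+1$ near $\theta=0$ and $\epsilon=-1$ near $\theta=\pi$, and let $\vartheta$ be the distance of $\theta$ from that endpoint. Define new angles by

$$\phi=\psi_1+\psi_2,\qquad \chi=M\psi_1+\epsilon N\psi_2 .$$

Then

$$
\begin{aligned}
Nd\phi-\cos\theta\,d\chi&=(N-M\cos\theta)\,d\psi_1+N(1-\cos\vartheta)\,d\psi_2,\\
Md\phi-\cosh\rho\,d\chi&=M(1-\cosh\rho)\,d\psi_1+(M-\epsilon N\cosh\rho)\,d\psi_2 .
\end{aligned}
$$

Now $\xi-\eta$ equals $\kappa(N-M\cos\theta)$ at $\rho=0$, and it equals $\kappa(N\cosh\rho-\epsilon M)$ at $\vartheta=0$. Therefore

$$h=\frac{\xi-\eta}{\xi}\left(d\rho^2+\rho^2d\psi_1^2\right)+\frac{\xi-\eta}{\eta}\left(d\vartheta^2+\vartheta^2d\psi_2^2\right)+\dots$$

The omitted terms are quadratic in $\rho^2d\psi_1$ and $\vartheta^2d\psi_2$, and all coefficients are smooth in $\rho^2$ and $\vartheta^2$. Thus $h$ is smooth in the Cartesian coordinates $\rho e^{i\psi_1}$ and $\vartheta e^{i\psi_2}$.

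The map $(\psi_1,\psi_2)\mapsto(\phi,\chi)$ has kernel $Z_{N-\epsilon M}$, which acts on these coordinates with opposite phases. So the corner $\rho=\vartheta=0$ is an orbifold point $C^2/Z_{N-\epsilon M}$, and $h$ is smooth elsewhere. The form $\nu$ and the function $W$ are smooth in the same sense. By (2.14), $W$ vanishes only at these corners.

Now consider (2.15).

- For $\alpha>0$, the part of $h$ along $\partial_\phi$ is multiplied by $1-W\cos^2\!\alpha/\Delta=\sin^2\!\alpha/\Delta>0$. The metric stays nondegenerate.
- At $\alpha=\pi/2$ we have $\Delta=1$. The $S^2$ closes smoothly, and $\cos^3\!\alpha\,{\rm vol}(S^2)$ is a smooth form.
- At $\alpha=0$ with $W>0$, the terms $d\alpha^2+(W\sin^2\!\alpha/\Delta)(\nu/W)^2$ close the $\phi$ circle smoothly. The flux is smooth there because $W\cos^3\!\alpha/\Delta=1+O(\alpha^2)$.
- On the edges $\theta=0$, $\rho=0$ and $\theta=\pi$, the vanishing Killing vector is $\partial_\phi+k\partial_\chi$, with $k=N$, $M$ and $-N$ respectively. Where such an edge meets $\alpha=0$, this vector and $\partial_\phi$ span a sublattice of index $|k|$. The local geometry is $C^2/Z_{|k|}$.

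The only other singularities are at $\Delta=0$, which requires both $\alpha=0$ and $W=0$. These are spherical shells $R^{1,3}\times S^2$ of radii

$$r_\pm=\ell\,(1+\kappa N)(1\pm\kappa M).\tag{3.1}$$

The inner shell is absent when $\kappa=1/M$.

### 3.2 Shapes and charges

Away from the shells, the M-theory circle acts freely except on the orbifold loci, which it fixes. Each locus $C^2/Z_k$ is thus a stack of $k$ D6-branes.

The position of a stack along the D4-branes is the moment map $x^7=X_2/2R_{11}$, normalized so that $\omega$ contains $dx^7\wedge dx_{11}$. We evaluate (2.7) on each locus, using $r=R\cos\alpha$ and $l_p^3=R_{11}l_s^2$:

| Locus | D6-branes | Range | $x^7/(\pi n l_s^2)$ |
|---|---|---|---|
| $\alpha=0,\ \theta=0$ | $N$ | $r>r_+$ | $\frac1N\left(\frac1r-\frac1{\ell(1+\kappa M)}\right)$ |
| $\rho=0,\ \theta=0$ | $N-M$ | $r<r_+$ | $-\kappa/r_+$ |
| $\alpha=0,\ \rho=0$ | $M$ | $r_-<r<r_+$ | $\frac1M\left(\frac1r-\frac1{\ell(1+\kappa N)}\right)$ |
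| $\alpha=0,\ \theta=\pi$ | $N$ | $r>r_-$ | $-\frac1N\left(\frac1r-\frac1{\ell(1-\kappa M)}\right)$ |
| $\rho=0,\ \theta=\pi$ | $N+M$ | $r<r_-$ | $\kappa/r_-$ |

The last two rows are absent when $\kappa=1/M$. The profiles join continuously at $r_\pm$.

Every profile has the form

$$x^7={\rm const}+\frac{\pi l_s^2\,p}{r},\qquad p=\frac nN,\ 0,\ \frac nM,\ -\frac nN,\ 0 .$$

This is the Born–Infeld spike [1] with $p$ units of flux per D6-brane, including its normalization. All the fluxes are integers when $N$ and $M$ divide $n$.

The charges of the shells follow from the Bianchi identity. By (2.1),

$$dF=\left(\nabla_y^2\omega+2i\partial\bar\partial H\right)\wedge{\rm vol}_y .$$

Let a shell contain $n_s$ M5-branes wrapped on a compact curve $C$. Integrating $dF$ over $C$ and across the shell gives

$$\Big[4\pi r^2\,\partial_r{\rm Area}(C)\Big]_{\rm in}^{\rm out}=-(2\pi l_p)^3\,n_s\;C\cdot C .\tag{3.2}$$

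The sphere joining neighboring stacks of $a$ and $b$ D6-branes has area $2\pi R_{11}|\delta x^7|$, where $\delta x^7$ is their separation. By adjunction its self-intersection is $-1/a-1/b$.

At $r_+$, the curve that collapses joins the stacks of $N-M$ and $M$ branes. Its area is $(2\pi c/M)(1/r-1/r_+)$ just inside the shell and zero outside. At $r_-$, the curve joins the stacks of $M$ and $N$ branes. Its area is $2\pi c\,(1/M+1/N)(1/r_--1/r)$ just outside and zero inside. Equation (3.2) then gives

$$n_+=\frac{n(N-M)}{N},\qquad n_-=n .\tag{3.3}$$

Both charges are positive. The first equals the total flux that the $N-M$ branes lose on crossing the shell, as it should.

Each shell therefore carries the charge of D4-branes whose length has shrunk to zero. This is the structure of an enhançon [12] or a magnetic bag [13]. The component $g_{00}\propto R\Delta^{1/3}$ vanishes on the shells, so they satisfy the criterion of [8] for an admissible singularity.

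### 3.3 Semi-infinite D4-branes

For any $\kappa$, we have $W\to1$ as $\rho\to\infty$, and the metric approaches

$$c^{2/3}\left[\frac Rc\left(dx_{1,3}^2+ds_\Sigma^2\right)+\frac{dR^2}{R^2}+d\alpha^2+\cos^2\!\alpha\,d\Omega_2^2+\sin^2\!\alpha\,\nu^2\right],$$

where

$$ds_\Sigma^2=\frac c\ell\,\frac{d\theta^2+\sin^2\!\theta\,d\chi^2/N^2}{(1+\kappa M\cos\theta)^2}.\tag{3.4}$$

This is the throat of $n$ M5-branes wrapped on $\Sigma$.

Take $\kappa=1/M$. Then $\Sigma$ is the flat cone $C/Z_N$, with radial coordinate $\sqrt{c/\ell}\,\tan(\theta/2)$, and $\nu\to d\phi-d\chi/N$. The asymptotic geometry is exactly the throat of [3]. The departure from it is measured by

$$W-1=-\frac{q}{\xi(\xi-\eta)},\qquad q=\frac{N^2}{M^2}-1,$$

which falls off as $\ell^2/R^2$.

The opposite end is $\eta\to0$, where $R\to0$. Rescale $\eta\to\varepsilon\eta$ and $x\to x/\sqrt\varepsilon$, and send $\varepsilon\to0$. Then

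$$W\to1-\frac q{\xi^2},\qquad \frac ZW\to\frac{\xi^2+q}{N(\xi^2-q)},$$

and

$$\frac Rc\,dx_{1,3}^2+h-\frac{\nu^2}{W}\;\to\;2\xi\,ds^2_{AdS_5}+\frac{d\xi^2}{\xi^2-2\xi-q}+\frac{2\xi(\xi^2-2\xi-q)}{\xi^2-q}\frac{d\chi^2}{N^2},\tag{3.5}$$

with $ds^2_{AdS_5}=d\eta^2/4\eta^2+(\ell\eta/2c)\,dx_{1,3}^2$. This is the known one-charge defect solution of [14]. In the notation of that paper, $y=\xi/2$, $q_1=-q/4$, $q_2=0$ and $z=\chi/N$.

The end $R\to0$ is therefore a Poincaré horizon. It lies at $r=0$ and carries the flux of $n$ localized D4-branes, and only $M$ D6-branes reach it.

For $\kappa=1/M$, then, (2.15) connects two different scale invariant junctions. Far away, the D4-branes end on $N$ D6-branes with $n/N$ on each. At $r=r_+$, a group of $N-M$ D6-branes separates and stays flat. The remaining $M$ continue as a steeper spike with $n/M$ D4-branes on each. The radius $r_+$ is arbitrary.

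### 3.4 D4-branes of finite length

For $\kappa<1/M$, the surface (3.4) is a round sphere of curvature $(\ell/c)(1-\kappa^2M^2)$, divided by $Z_N$. By the table, its two poles lie on stacks of $N$ D6-branes at the asymptotic distance

$$L=\frac{2\pi n\,l_s^2}{N\ell\,(1-\kappa^2M^2)}.$$

The solution describes $n$ D4-branes suspended between these stacks. From the D6-brane point of view, it is a monopole of large charge.

Moving inward, one stack splits at $r_+$. The $M$ branes released there merge with the opposite stack at $r_-$. Inside $r_-$ there are two flat stacks, of $N-M$ and $N+M$ branes. There is no horizon, and the geometry is regular at $r=0$ apart from these D6-branes. For given $n$, $N$, $M$ and $L$, the ratio

$$\frac{r_+}{r_-}=\frac{1+\kappa M}{1-\kappa M}$$

can take any value greater than one.

## 4 Discussion

We have found closed-form solutions for D4-branes ending on D6-branes without the two assumptions of [3], that the D6-branes coincide and that the M5-branes are flat. They also provide the comparison with the Born–Infeld spike proposed there. Agreement of the profiles is expected on general grounds [5, 7]. Here it can be seen in a full solution in which the stacks split and recombine.

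The ansatz (2.5) is the eleven-dimensional form of the seven-dimensional flows of Anderson, Beem, Bobev and Rastelli [15], with one extra isometry. To see this, use $(X_1,\sigma_2)$ as independent variables. Then

$$\frac{\partial\sigma_1}{\partial X_1}=\frac{\det g_{ab}}{g_{22}},\qquad 
\frac{\partial^2\sigma_1}{\partial\sigma_2^2}=-\frac{\partial}{\partial X_1}\frac1{g_{22}} .$$

Eliminating $g_{22}$ with (2.11) shows that

$$e^\Psi=\frac{\kappa^2\sinh^2\!\rho\,\sin^2\!\theta}{\xi\eta}\qquad\text{satisfies}\qquad
\partial_{\log R}^2\,e^\Psi+4\,\partial_\zeta\partial_{\bar\zeta}\Psi=e^\Psi .$$

This is the holographic uniformization equation of [15]. Our construction thus gives it an exact solution that is neither homogeneous on the surface nor scale invariant.

It is natural to interpret the solution of section 3.3 as a Higgs branch flow between the codimension-two defects labelled by the partitions $[(n/N)^N]$ and $[(n/M)^M]$. We have checked the brane charges at both ends, but we have not derived this flow in field theory.

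Two limitations remain. The shells are spherically averaged sources, and supergravity does not resolve their microscopic structure. Also, the surface (3.4) always has constant curvature, so our family does not reach the asymptotically flat region of Taub–NUT space. A closed-form solution of (2.3) with those asymptotics remains to be found.

## References

[1] C. G. Callan and J. M. Maldacena, hep-th/9708147; G. W. Gibbons, hep-th/9709027.

[2] N. Itzhaki, A. A. Tseytlin and S. Yankielowicz, hep-th/9803103.

[3] A. Hashimoto, "Supergravity solutions for localized intersections of branes," hep-th/9812159.

[4] A. Fayyazuddin and D. J. Smith, "Localized intersections of M5-branes and four-dimensional superconformal field theories," hep-th/9902210, eqs. (20)–(22), (36), (37) and (43).

[5] O. Lunin, "Strings ending on branes from supergravity," arXiv:0706.3396; "Brane webs and 1/4-BPS geometries," arXiv:0802.0735.

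[6] D. Gaiotto and J. Maldacena, arXiv:0904.4466.

[7] I. Bena, R. Dulac, D. Toulikas and N. P. Warner, "Scaling brane intersections: CFT's from multi-dimensional spikes," arXiv:2612.23138.

[8] J. Maldacena and C. Núñez, hep-th/0007018.

[9] J. P. Gauntlett and O. Varela, arXiv:0712.3560; D. Chatzis, M. Hammond, G. Itsios, C. Núñez and D. Zoakos, arXiv:2511.18128.

[10] V. Guillemin, "Kaehler structures on toric varieties," J. Diff. Geom. 40 (1994) 285.

[11] V. Apostolov, D. M. J. Calderbank and P. Gauduchon, "Hamiltonian 2-forms in Kähler geometry I," J. Diff. Geom. 73 (2006) 359.

[12] C. V. Johnson, A. W. Peet and J. Polchinski, hep-th/9911161.

[13] S. Bolognesi, hep-th/0512133; N. S. Manton, arXiv:1111.2934.

[14] M. Gutperle and N. Klein, "A note on co-dimension 2 defects in N=4, d=7 gauged supergravity," arXiv:2203.13839, eq. (2.4). The local solution is that of P. Ferrero, J. P. Gauntlett, D. Martelli and J. Sparks, arXiv:2105.13344.

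[15] M. T. Anderson, C. Beem, N. Bobev and L. Rastelli, "Holographic uniformization," arXiv:1109.3724.
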